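\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vep}{\varepsilon}

\title[Syzygy bundles and arbitrary polarizations]{Stability and Harder--Narasimhan filtrations of syzygy bundles for arbitrary polarizations}
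\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ein, Lazarsfeld and Mustopa asked whether the syzygy bundle of a high multiple of an ample line bundle $L$ is slope stable for any polarization $H$. Examples on toric surfaces have shown that the answer depends on $(L,H)$. We determine the answer for every such pair on every smooth complex projective variety. It is governed by one intersection inequality for each prime divisor and, in the borderline case, by the signs of finitely many explicit polynomials. In the unstable case we prove that every term of the Harder--Narasimhan filtration is the syzygy sheaf of a complete linear subsystem, and we compute the limit of the Harder--Narasimhan polygons in terms of volumes. The proofs use a generalized Monge--Amp\`ere equation, which on surfaces is the $J$-equation.
\end{abstract}

\maketitle
\tableofcontents

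\section{Introduction}

\subsection{Overview}

In this paper $X$ is a smooth complex projective variety of dimension $n\geq 2$. We fix ample divisors $L$ and $H$ and an arbitrary divisor $B$, and put $L_k=kL+B$. Degrees, slopes and stability refer to $H$, so that $\deg\xi=\xi\cdot H^{n-1}$ and $\mu(F)=\deg F/\rk F$. The \emph{syzygy sheaf} of a line bundle $N$ is
$$M_N=\ker\big(H^0(X,N)\otimes\sO_X\to N\big).$$
If $|N|$ is non-empty, then $\rk M_N=h^0(N)-1$ and $\deg M_N\geq-\deg N$, with equality when $|N|$ has no fixed component. An effective divisor $D$ gives an inclusion $M_{N-D}\subset M_N$. We study the vector bundles $M_k:=M_{L_k}$ for large $k$.

On a curve, the syzygy bundle of a line bundle of large degree is stable \cite{EL,Bu}. In higher dimensions there are results for projective spaces \cite{Fl}, for K3 and abelian surfaces \cite{Ca}, and for abelian varieties \cite{CL}. When $H=L$, the stability of $M_k$ for $k\gg0$ was proved by Ein, Lazarsfeld and Mustopa \cite{ELM} on all surfaces, and by Rekuski \cite{Re} in all dimensions. See \cite{Mo} for sheaves of higher rank.

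Problem 2.5 of \cite{ELM} asks whether $M_k$ is stable for $k\gg0$ with respect to \emph{any} polarization. Devey, Hering, Jochemko and S\"u\ss{} \cite{DHJS} showed that it need not be. By testing against the subbundles $M_{L_k-D}$, they found necessary conditions on rational surfaces, and they showed that these fail for a suitable $H$ on every smooth toric surface other than $\PP^2$ and $\PP^1\times\PP^1$. They also announced a converse on Hirzebruch surfaces and a description of the maximal destabilizing subsheaf on toric varieties. This leaves the problem of deciding for which triples $(X,L,H)$ the bundles $M_k$ are stable, and of finding what destabilizes them otherwise. We solve both problems.

\subsection{The numerical criterion}

Consider the number and the curve class
$$\tau_0=\frac{L\cdot H^{n-1}}{L^n},\qquad \sigma=n\tau_0L^{n-1}-H^{n-1}.$$

\begin{defn}
The triple $(X,L,H)$ is \emph{numerically stable} (resp.\ \emph{semi-stable}) if $\sigma\cdot D>0$ (resp.\ $\geq0$) for every prime divisor $D\subset X$. It is \emph{numerically unstable} if $\sigma\cdot D<0$ for some prime divisor $D$.
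\end{defn}

By a theorem of Datar and Pingali \cite{DP}, numerical stability means that for a K\"ahler form $\omega\in c_1(H)$ the equation
\begin{equation}\label{eq:gma}
\theta\wedge\omega^{n-1}=\tau_0\,\theta^n
\end{equation}
has a K\"ahler solution $\theta\in c_1(L)$. To treat the borderline case, we attach to a divisor $D$ the polynomial
$$p_D(k)=\deg(L_k-D)\big(\chi(L_k)-1\big)-\deg(L_k)\big(\chi(L_k-D)-1\big).$$
By Riemann--Roch,
\begin{equation}\label{eq:pD}
p_D(k)=\frac{L^n}{n!}(\sigma\cdot D)\,k^n+\frac{q(D)}{(n-1)!}\,k^{n-1}+O(k^{n-2}),
\end{equation}
where, with $B'=B-\frac12K_X$,
$$q(D)=(n-1)(\deg L)\,L^{n-2}\cdot D\cdot\big(B'-\tfrac12D\big)+(\deg B)\,L^{n-1}\cdot D-(\deg D)\,L^{n-1}\cdot B'.$$

\begin{thm}\label{thm:criterion}
Let $X,L,H,B$ be as above.
\begin{enumerate}
\item If $(X,L,H)$ is numerically stable, then $M_k$ is stable for all $k\gg0$.
\item If $(X,L,H)$ is numerically unstable, then $M_k$ is unstable for all $k\gg0$.
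\item Suppose that $(X,L,H)$ is numerically semi-stable. Then there are only finitely many prime divisors $D_1,\dots,D_s$ with $\sigma\cdot D_i=0$, and the matrix $(L^{n-2}\cdot D_i\cdot D_j)$ is negative definite. In particular the set
$$\sD=\Big\{D=\sum a_iD_i\neq0\ \Big|\ a_i\in\mathbb{Z}_{\geq0},\ q(D)\leq0\Big\}$$
is finite. For $k\gg0$, the bundle $M_k$ is stable (resp.\ semi-stable) if and only if $p_D(k)>0$ (resp.\ $\geq0$) for all $D\in\sD$.
\end{enumerate}
\end{thm}

Part (2) and the necessity in part (3) are direct computations, made for rational surfaces in \cite{DHJS}. The substance of the theorem is the sufficiency. If $H=L$, then $\sigma=(n-1)L^{n-1}$, and we recover the asymptotic results of \cite{ELM,Re} over $\CC$. If every effective divisor on $X$ is nef, or just movable, then all triples $(X,L,H)$ are numerically stable by Lemma \ref{lem:movable} below.

\subsection{The unstable case}

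Theorem \ref{thm:criterion} rests on the following structure theorem, which has no numerical hypothesis.

\begin{thm}\label{thm:HN}
For $k\gg0$ there are effective divisors $D_{k,1}>\dots>D_{k,l}=0$, with $l$ depending on $k$, such that no $|L_k-D_{k,i}|$ has a fixed component and
$$0\subset M_{L_k-D_{k,1}}\subset\dots\subset M_{L_k-D_{k,l}}=M_k$$
is the Harder--Narasimhan filtration of $M_k$.
\end{thm}

For $\xi,\xi'\in N^1(X)_\RR$ we write $\xi\leq\xi'$ if $\xi'-\xi$ is pseudoeffective.

\begin{defn}
For $\tau>0$ let
$$f_\tau(P)=\tau\vol(P)-\deg P,\qquad \Psi(\tau)=\max_{0\leq P\leq L}f_\tau(P).$$
The \emph{minimal slope} of $(X,L,H)$ is
$$\zeta=\inf\Big\{\frac{\deg P}{\vol(P)}\ \Big|\ P\leq L,\ P\text{ big}\Big\}\in(0,\tau_0].$$
\end{defn}

\begin{thm}\label{thm:polygon}
For every $\tau>0$,
\begin{equation}\label{eq:legendre}
\lim_{k\to\infty}\ \max_{F\subset M_k}\Big(\tau\,\frac{n!\rk F}{k^n}+\frac{\deg F}{k}\Big)=\Psi(\tau).
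\end{equation}
Moreover $k^{n-1}\mu_{\max}(M_k)\to-n!\,\zeta$, and $\zeta=\tau_0$ if and only if $(X,L,H)$ is numerically semi-stable.
\end{thm}

The maximum in \eqref{eq:legendre} is the Legendre transform of the rescaled Harder--Narasimhan polygon, so \eqref{eq:legendre} determines the limit of these polygons.

\subsection{Surfaces}

For $n=2$, equation \eqref{eq:gma} is the $J$-equation, and $\sigma=R(H)$, where
$$R(\xi)=2\,\frac{L\cdot\xi}{L^2}\,L-\xi$$
is the reflection of $N^1(X)_\RR$ in the line spanned by $L$.

\begin{cor}\label{cor:surface}
Let $X$ be a surface.
\begin{enumerate}
\item If $R(H)$ is ample, or equivalently if the $J$-equation \eqref{eq:gma} is solvable, then $M_k$ is stable for $k\gg0$. If $R(H)$ is not nef, then $M_k$ is unstable for $k\gg0$.
\item The bundles $M_k$ are eventually stable for each polarization if and only if $R$ preserves the nef cone.
\item We have
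$$\Psi(\tau)=\frac1{4\tau}\max\big\{0,\ \vol(2\tau L-H)-H^2\big\},$$
and $\zeta$ is the unique solution of $\vol(2\zeta L-H)=H^2$.
\end{enumerate}
\end{cor}

The equation in part (3) is the one found by Datar, Mete and Song \cite{DMS} for their minimal $J$-slope, which therefore equals $2\zeta=-\lim k\mu_{\max}(M_k)$. For example, let $X$ be the blow-up of $\PP^2$ at a point, with line class $h$ and exceptional curve $E$, and take $L=6h-E$ and $H=3h-E$ as in \cite{DHJS}. Then $k\mu_{\max}(M_k)$ tends to the irrational number $-(3+2\sqrt2)/6$.

For the $J$-equation in any dimension, the analogue of the last assertion of Theorem \ref{thm:polygon} was conjectured in \cite{DMS}; see \cite{Fu}. Finiteness results for the subvarieties that obstruct generalized Monge--Amp\`ere equations appear in \cite{KS}.

\begin{rem}[Comparison with the case $H=L$]
As in \cite{Bu,Re}, we write a subsheaf of $M_k$ as the kernel of a surjection $V\otimes\sO_X\to\sQ$, where $V\subset H^0(L_k)$, and we have to bound $\dim V$ in terms of $\deg\sQ$. For $H=L$ it is enough to bound $h^0(\sQ)$. For other polarizations this is too weak, because a line bundle of the same degree as $L_k$ can have many more sections. We use the inclusion $V\subset H^0(L_k)$ through a partial Bergman density, computed with a metric that solves an equation like \eqref{eq:gma}. This gives a bound that is sharp to leading order. Varying the polarization in that bound then forces $\sQ$ to have rank one. Unlike \cite{Re}, our argument gives no effective bound on $k$ and does not apply in positive characteristic.
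\end{rem}

\section{Volumes and numerical stability}

\subsection{Notation and basic facts}

The letters $C,c$ denote positive constants independent of $k$. The degree is comparable to a norm on the pseudoeffective cone, so the set $\{0\leq P\leq L\}$ is compact. We use the following properties of the volume.

\begin{itemize}
\item[(V1)] The function $\vol$ is continuous on $N^1(X)_\RR$, homogeneous of degree $n$, increasing for $\leq$, and positive exactly on the big cone. On that cone $\vol^{1/n}$ is concave \cite[\S2.2.C, \S11.4.A]{La}.
\item[(V2)] The function $\vol$ is $C^1$ on the big cone, with differential $n\langle P^{n-1}\rangle$ at $P$. For a prime divisor $D$, the number $\langle P^{n-1}\rangle\cdot D$ is zero if $D$ lies in the augmented base locus $\mathbf B_+(P)$, and equals the restricted volume $\vol_{X|D}(P)$ otherwise \cite{BFJ}.
\item[(V3)] On the convex cone of classes $P$ with $D\not\subset\mathbf B_+(P)$, the function $\vol_{X|D}^{1/(n-1)}$ is concave and homogeneous of degree one \cite[Theorem A]{ELMNP}.
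\end{itemize}

\begin{lem}\label{lem:h0}
If $N_k$ are line bundles with $c_1(N_k)/k\to\xi$ in $N^1(X)_\RR$, then $n!\,h^0(N_k)/k^n\to\vol(\xi)$.
\end{lem}

\begin{proof}
For ample $\xi$ this follows from Kodaira vanishing and Riemann--Roch. In general, choose $\QQ$-divisors $\xi^\pm$ with $\xi^+-\xi$ and $\xi-\xi^-$ ample. Let $e$ be a common denominator and $k'=e\lfloor k/e\rfloor$. By the ample case, $k'\xi^+-N_k$ and $N_k-k'\xi^-$ have sections for large $k$. Thus $h^0(k'\xi^-)\leq h^0(N_k)\leq h^0(k'\xi^+)$. Let $k\to\infty$, and then $\xi^\pm\to\xi$.
\end{proof}

In particular, every big class is a limit of classes $E_k/k$ with $E_k$ an effective divisor.

\begin{defn}
A big class $P$ is a \emph{$\tau$-subsolution} if $n\tau\langle P^{n-1}\rangle\cdot N\geq\deg N$ for every prime divisor $N$, or equivalently for every pseudoeffective class $N$.
\end{defn}

Thus $(X,L,H)$ is numerically semi-stable exactly when $L$ is a $\tau_0$-subsolution.

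\begin{lem}\label{lem:sub}
The augmented base locus of a $\tau$-subsolution contains no divisor. The $\tau$-subsolutions form a convex set, which is preserved by adding ample classes. Every non-zero maximizer of $f_\tau$ on $\{0\leq P\leq L\}$ is a $\tau$-subsolution.
\end{lem}

\begin{proof}
The first two assertions follow from (V2) and (V3). A non-zero maximizer $P$ satisfies $\tau\vol(P)\geq\deg P>0$, so it is big. For a prime divisor $D$ and small $u>0$ we have $f_\tau(P-uD)\leq f_\tau(P)$. Now differentiate at $u=0$.
\end{proof}

\subsection{Numerically semi-stable triples}

A class is \emph{movable} if it lies in the closure of the cone spanned by linear systems without fixed components. The next lemma is a strict form of the reverse Khovanskii--Teissier inequality (cf.\ \cite{LX}).

\begin{lem}\label{lem:movable}
Every non-zero movable class $N$ satisfies $\sigma\cdot N>0$.
\end{lem}

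\begin{proof}
We first recall Siu's inequality
\begin{equation}\label{eq:siu}
\vol(L-uN)\geq L^n-nu\,L^{n-1}\cdot N\qquad(u\geq0).
\end{equation}
By continuity and scaling, it suffices to check it when $|N|$ has members $N',N''$ with no common component. Multiplication by powers of the equation of $N''$ embeds $H^0(N',mL-iN)$ into $H^0(N',mL)$. Hence $h^0(mL)-h^0(mL-jN)\leq j\,h^0(N',mL)$, which gives \eqref{eq:siu}.

Suppose that $\sigma\cdot N\leq0$. Then \eqref{eq:siu} gives $\tau_0\vol(L-uN)\geq\deg(L-uN)$. So $L-uN$ is big for $0\le u<u_0=\deg L/\deg N$. The class $L-u_0N$ is then pseudoeffective of degree zero, hence zero. This is impossible, because $\sigma\cdot L=(n-1)\deg L>0$.
\end{proof}

\begin{prop}\label{prop:semistable}
Let $(X,L,H)$ be numerically semi-stable.
\begin{enumerate}
\item There are only finitely many prime divisors $D_1,\dots,D_s$ with $\sigma\cdot D_i=0$, and $(L^{n-2}\cdot D_i\cdot D_j)$ is negative definite.
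\item If $N\neq0$ is pseudoeffective and $\sigma\cdot N=0$, then $N$ is a non-negative combination of the $D_i$. In particular $L^{n-2}\cdot N^2<0$.
\item We have $\Psi(\tau_0)=0$, and the only maximizers of $f_{\tau_0}$ are $0$ and $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=f_{\tau_0}$. For any class $N$ and small $u$,
\begin{equation}\label{eq:taylor}
f(L-uN)=-u\,\sigma\cdot N+\tau_0\sum_{i=2}^n\binom ni(-u)^iL^{n-i}\cdot N^i.
\end{equation}
Let $P$ be a non-zero maximizer of $f$. By Lemma \ref{lem:sub}, the segment from $P$ to $L$ consists of $\tau_0$-subsolutions. Since $L-P$ is pseudoeffective, $f$ is non-decreasing along this segment. But $f(P)\geq0=f(L)$. Hence $\Psi(\tau_0)=0$, and
\begin{equation}\label{eq:segment}
f\equiv0\ \text{ on the segment from $P$ to $L$.}
\end{equation}

To prove (1), take finitely many distinct prime divisors $D_i$ with $\sigma\cdot D_i=0$. The symmetric matrix $(L^{n-2}\cdot D_i\cdot D_j)$ has non-negative off-diagonal entries. By Perron--Frobenius, its largest eigenvalue $\lambda$ has an eigenvector $(x_i)$ with all $x_i\geq0$. Suppose that $\lambda\geq0$, and put $N=\sum x_iD_i$. Since $f(L-uN)\leq0$ for small $u>0$, formula \eqref{eq:taylor} forces $\lambda=0$. Thus $L^{n-2}\cdot N\cdot D_i=0$ for all $i$.

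We claim that $N|_{D_i}$ is numerically trivial whenever $x_i>0$. For $n=2$ this has just been shown. For $n\geq3$, formula \eqref{eq:taylor} also forces $L^{n-3}\cdot N^3\geq0$. On the other hand, the Hodge index theorem on the integral projective variety $D_i$ \cite[\S7]{Kl} gives $L^{n-3}\cdot N^2\cdot D_i\leq0$, with equality only if $N|_{D_i}$ is numerically trivial. This proves the claim.

It follows that $N$ is nef, contradicting Lemma \ref{lem:movable}. So the matrix is negative definite. The classes of the $D_i$ are therefore linearly independent, and their number is bounded by the Picard number. This proves (1).

For (2), the divisorial Zariski decomposition \cite[Ch.~III, \S1]{Na} writes $N$ as the sum of a movable class and an effective $\RR$-divisor. Since $\sigma$ is non-negative on pseudoeffective classes, it vanishes on the movable part and on each component of the effective part. The movable part is then zero by Lemma \ref{lem:movable}.

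Finally, let $P$ be a non-zero maximizer and $N=L-P$. By \eqref{eq:taylor} and \eqref{eq:segment} we have $\sigma\cdot N=L^{n-2}\cdot N^2=0$. So $N=0$ by (2), which proves (3).
\end{proof}

\section{Restricting linear series to curves}

The purpose of this section is to show that a large linear series has a large restriction to a general complete intersection curve. We need the following special case of \cite[Theorem 1.1]{DP}.

\begin{thm}[Datar--Pingali]\label{thm:DP}
Let $(Y,\omega)$ be a projective K\"ahler manifold of dimension $n$ and $A$ a K\"ahler class. Let $\tau>0$ and $b\geq0$ satisfy $\tau A^n=A\cdot[\omega]^{n-1}+b[\omega]^n$. Suppose that $n\tau A^{n-1}\cdot D>[\omega]^{n-1}\cdot D$ for every prime divisor $D$. Then some K\"ahler form $\theta\in A$ solves
$$\tau\theta^n=\theta\wedge\omega^{n-1}+b\,\omega^n.$$
\end{thm}

For this equation, the conditions of \cite{DP} on subvarieties of higher codimension only say that they have positive volume, and so they hold automatically.

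\subsection{Ample classes}

Let $A$ and $H'$ be ample $\QQ$-divisors on a smooth projective $n$-fold $Y$. Fix positive integers $e,a$ with $eA$ integral and $aH'$ very ample. The curves $\Gamma$ cut out by $n-1$ members of $|aH'|$ are parametrized by a Grassmannian, which we equip with its unitarily invariant probability measure. For a space of sections $V$, we write $V|_\Gamma$ for its image under restriction to $\Gamma$.

\begin{prop}\label{prop:ample}
Let $\tau>0$, and suppose that $n\tau A^{n-1}\cdot D>H'^{\,n-1}\cdot D$ for all prime divisors $D\subset Y$. Let $V_j\subset H^0(Y,jA)$ be subspaces, where $j\to\infty$ along a sequence of multiples of $e$. Assume that, for some real numbers $v$ and $d$,
$$\frac{n!\dim V_j}{j^n}\to v,\qquad \limsup_j\frac{\dim V_j|_\Gamma}{j}\leq a^{n-1}d\quad\text{for almost every }\Gamma.$$
Then $\tau v-d\leq\max\{0,\ \tau A^n-A\cdot H'^{\,n-1}\}$.
\end{prop}

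\begin{proof}
Let $\omega\in c_1(H')$ be $1/a$ times the Fubini--Study form. Put
$$\tau'=\max\Big\{\tau,\frac{A\cdot H'^{\,n-1}}{A^n}\Big\},\qquad b=\frac{\tau'A^n-A\cdot H'^{\,n-1}}{H'^{\,n}}\geq0.$$
Theorem \ref{thm:DP} gives a K\"ahler form $\theta\in c_1(A)$ with $\tau'\theta^n=\theta\wedge\omega^{n-1}+b\omega^n$. Choose a Hermitian metric on $eA$ with curvature $e\theta$, and give $H^0(jA)$ the $L^2$ norm defined by this metric and by $\theta^n/n!$. Let $\rho_j=\sum|s_i|^2$, where $(s_i)$ is an orthonormal basis of $V_j$. This function is bounded by the Bergman density of $H^0(jA)$. So by \cite{Ti,Bo},
\begin{equation}\label{eq:bergman}
\rho_j\leq(1+o(1))j^n\ \text{ uniformly on }Y,\qquad \int_Y\rho_j\,\theta^n=n!\dim V_j.
\end{equation}
We claim that for every smooth curve $\Gamma\subset Y$,
\begin{equation}\label{eq:curve}
\limsup_j\ j^{-n}\int_\Gamma\rho_j\,\theta\leq\limsup_j\frac{\dim V_j|_\Gamma}{j}.
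\end{equation}

Fix $\vep>0$. Each point of $\Gamma$ has a chart with coordinates $(z,w)\in\CC\times\CC^{n-1}$ in which $\Gamma=\{w=0\}$, and in which $\theta$ lies between $(1+\vep)^{-1}$ and $1+\vep$ times the Euclidean form. Choose finitely many disjoint compact sets $K_i\subset\Gamma$, each contained in such a chart, whose union $K$ satisfies $\int_{\Gamma\setminus K}\theta<\vep$.

In a chart write $|s|^2=|g|^2e^{-j\varphi}$, where $g$ is holomorphic and $\theta=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi$. For small $\delta$ the tubes $K_i\times\{|w|\leq\delta\}$ are disjoint, and on them Taylor's formula gives
$$\varphi(z,w)\leq\varphi(z,0)+2\operatorname{Re}\ell_z(w)+\pi(1+\vep)^2|w|^2,$$
where $\ell_z$ is a holomorphic polynomial in $w$ with $\ell_z(0)=0$. The sub-mean value inequality for $g(z,\cdot)e^{-j\ell_z}$ yields
$$|s(z,0)|^2\int_{|w|\leq\delta}e^{-j\pi(1+\vep)^2|w|^2}\,d\lambda(w)\leq\int_{|w|\leq\delta}|s(z,w)|^2\,d\lambda(w),$$
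where $\lambda$ is Lebesgue measure. The Gaussian integral is asymptotic to $(j(1+\vep)^2)^{1-n}$. Integrating in $z$ and summing over $i$, we get, for large $j$ and all $s\in H^0(jA)$,
$$\int_K|s|^2\theta\leq(1+\vep)^{3n}j^{n-1}\|s\|^2.$$
On $V_j$, the Hermitian form on the left has rank at most $\dim V_j|_\Gamma$, and its trace is $\int_K\rho_j\theta$. Using \eqref{eq:bergman} on $\Gamma\setminus K$, we find
$$\int_\Gamma\rho_j\,\theta\leq(1+\vep)^{3n}j^{n-1}\dim V_j|_\Gamma+2\vep j^n.$$
This proves \eqref{eq:curve}.

By Crofton's formula, the average of the currents $[\Gamma]$ is $a^{n-1}\omega^{n-1}$. The functions $\Gamma\mapsto j^{-n}\int_\Gamma\rho_j\theta$ are uniformly bounded by \eqref{eq:bergman}. So Fatou's lemma and \eqref{eq:curve} give
$$\limsup_j\ j^{-n}\int_Y\rho_j\,\theta\wedge\omega^{n-1}\leq d.$$
Multiply the equation for $\theta$ by $j^{-n}\rho_j$ and integrate. By \eqref{eq:bergman} we obtain $\tau v\leq\tau'v\leq d+bH'^{\,n}$, as required.
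\end{proof}

\subsection{Big classes}

We pass to subsolutions by the multiplier ideal method of Demailly, Ein and Lazarsfeld \cite{DEL}. It approximates a big class from outside, and this preserves the subsolution inequality for all divisors at once.

\begin{prop}\label{prop:big}
For $k$ in an infinite set, let $P_k$ be line bundles on $X$ and $V_k\subset H^0(P_k)$ subspaces. Let $\sQ_k$ be torsion-free quotients of $V_k\otimes\sO_X$, of a fixed rank $r$, through which the evaluation maps to $P_k$ factor. Suppose that
$$\frac{c_1(P_k)}k\to P,\qquad\frac{c_1(\sQ_k)}k\to\xi,\qquad\frac{n!\dim V_k}{k^n}\to v,$$
and that $P$ is a $\tau$-subsolution. Then $\tau v-\deg\xi\leq\max\{0,f_\tau(P)\}$.
\end{prop}

\begin{proof}
Let $P'$ be a $\QQ$-divisor with $P'-P$ ample. For $m$ with $mP'$ integral, let $\sJ_m=\sJ(\|mP'\|)$ be the asymptotic multiplier ideal. We use three facts from \cite[\S\S11.1--11.2]{La}:
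\begin{itemize}
\item $\sJ_m$ is trivial outside the stable base locus of $P'$;
\item all sections of $lmP'$ vanish along $\sJ_m^l$;
\item there is a very ample divisor $G$, depending only on $X$, such that $\sJ_m\otimes\sO_X(mP'+G)$ is globally generated.
\end{itemize}
Given $\vep>0$, choose $P'$ and $m$ so that $f_\tau(P'+G/m)\leq f_\tau(P)+\vep$. Let $\pi:Y\to X$ be a log resolution of $\sJ_m$, with $\sJ_m\sO_Y=\sO_Y(-E)$. By Lemma \ref{lem:sub}, $P'$ is a $\tau$-subsolution and its stable base locus contains no divisor. Hence $E$ is exceptional. The $\QQ$-divisor $A_0=\pi^*(P'+G/m)-E/m$ is nef, and $A_0^n\leq\vol(P'+G/m)$. Therefore
\begin{equation}\label{eq:A0}
\tau A_0^n-A_0\cdot(\pi^*H)^{n-1}\leq f_\tau(P)+\vep.
\end{equation}

We claim that for every prime divisor $\tilde D\subset Y$,
\begin{equation}\label{eq:A0sub}
n\tau A_0^{n-1}\cdot\tilde D\geq(\pi^*H)^{n-1}\cdot\tilde D.
\end{equation}
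If $\tilde D$ is exceptional, the right side is zero. Otherwise let $D=\pi(\tilde D)$, and take $g\in H^0(G)$ not vanishing identically on $D$. If $s_E$ is the equation of $E$, then
\begin{equation}\label{eq:embed}
H^0(X,lmP')\to H^0(Y,lmA_0),\qquad s\mapsto\pi^*(sg^l)/s_E^l,
\end{equation}
induces an injection of $H^0(X,lmP')|_D$ into $H^0(\tilde D,lmA_0)$. Thus $\vol_{X|D}(P')\leq A_0^{n-1}\cdot\tilde D$, and \eqref{eq:A0sub} follows.

Fix an ample divisor $A_1$ on $Y$. For small positive rational numbers $\delta_1,\delta_2$, put
$$A=A_0+\delta_1A_1,\qquad \tau_1=\tau+\delta_1,\qquad H'=\pi^*H+\delta_2A.$$
Some multiple of $A$ exceeds $\pi^*H$ by an ample class. So there is a constant $C$, independent of $\tilde D$ and $\delta_2$, with
$$H'^{\,n-1}\cdot\tilde D\leq(\pi^*H)^{n-1}\cdot\tilde D+C\delta_2\,A^{n-1}\cdot\tilde D.$$
If $C\delta_2<n\delta_1$, then \eqref{eq:A0sub} gives $n\tau_1A^{n-1}\cdot\tilde D>H'^{\,n-1}\cdot\tilde D$ for all $\tilde D$.

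Take $e,a$ as in the previous subsection, and let $l=\lceil k/m\rceil$ and $j=e\lceil k/e\rceil$. For large $k$, both $lmP'-P_k$ and $jA-lmA_0$ have non-zero sections by Lemma \ref{lem:h0}. Multiplying by these sections and using \eqref{eq:embed}, we embed $V_k$ in $H^0(Y,jA)$.

Almost every complete intersection curve $\Gamma$ is smooth and irreducible, and for all $k$ its generic point avoids the exceptional locus, the zeros of the sections just used, and the singular locus of $\sQ_k$. For such a curve let $\sE$ be $\pi^*\sQ_k|_\Gamma$ modulo torsion. This is a globally generated bundle of rank $r$, so $h^0(\sE)\leq\deg\sE+r$. The natural map $\Lambda^r\sQ_k\to\det\sQ_k$ induces an injection $\det\sE\to\pi^*\det\sQ_k|_\Gamma$. Since restriction of $V_k$ to $\Gamma$ factors through $H^0(\sE)$, we obtain
$$\dim V_k|_\Gamma\leq a^{n-1}\,\pi^*c_1(\sQ_k)\cdot H'^{\,n-1}+r.$$
Proposition \ref{prop:ample} now gives
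$$\tau_1v-\pi^*\xi\cdot H'^{\,n-1}\leq\max\{0,\ \tau_1A^n-A\cdot H'^{\,n-1}\}.$$
Let $\delta_2\to0$ and then $\delta_1\to0$, and use \eqref{eq:A0}. As $\vep$ was arbitrary, the proposition follows.
\end{proof}

\section{The Harder--Narasimhan filtration}

\subsection{Two bounds for sections}

The first bound below is the one used in \cite{Re}. The second is a variant of the Le Potier--Simpson estimate (cf.\ \cite[\S3.3]{HL}) in which the rank is subtracted. We need this variant because our sheaves may a priori have rank of order $k^n$.

\begin{lem}\label{lem:sections}
Let $\sE$ be a globally generated torsion-free sheaf on $X$, of rank $r\geq1$ and degree $d$.
\begin{enumerate}
\item We have $h^0(\sE)-r\leq h^0(\det\sE)-1$.
\item If $\sE$ is semi-stable, then $h^0(\sE)-r\leq Cd\,\big(1+d/r+\sqrt d\big)^{n-1}$, where $C$ depends only on $(X,H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) General sections $s_1,\dots,s_{r-1}$ are linearly independent outside a set of codimension at least two. If $s\wedge s_1\wedge\dots\wedge s_{r-1}=0$, then $s=\sum g_is_i$, where the $g_i$ are regular in codimension one and hence constant. So the resulting map $H^0(\sE)\to H^0(\det\sE)$ has a kernel of dimension $r-1$.

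(2) We may assume that $H$ is very ample. Put $h=H^n$, and let $\Gamma$ be cut out by $n-1$ general members of $|H|$. Then $\sE$ is locally free along $\Gamma$. Let $\mu_1>\dots>\mu_l\geq0$ be the Harder--Narasimhan slopes of $\sE|_\Gamma$, and put $\Delta=\mu_1-\mu_l$. By the Grauert--M\"ulich theorem \cite[Theorem 3.1.2]{HL}, consecutive slopes differ by at most $h$. So at least $\Delta/(2h)$ of the slopes are at least $\Delta/2$, and $d\geq\Delta^2/(4h)$. Since $\mu_l\leq d/r$, we get $\mu_1\leq d/r+2\sqrt{hd}$.

Filtering sections by their order of vanishing along $\Gamma$ gives
$$h^0(\sE)\leq\sum_{i\geq0}\binom{i+n-2}{n-2}h^0\big(\sE(-iH)|_\Gamma\big).$$
As $\sE|_\Gamma$ is globally generated, $h^0(\sE|_\Gamma)\leq d+r$, and $h^0(\sE(-iH)|_\Gamma)\leq h^0(\sE|_\Gamma)-r\leq d$ for $i\geq1$. The terms with $i>\mu_1$ vanish. Hence $h^0(\sE)-r\leq d(1+\mu_1)^{n-1}$.
\end{proof}

\subsection{Extremal subsheaves}

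For $\tau>0$ and $F\subset M_k$, put
$$t=\frac{n!\,\tau}{k^{n-1}},\qquad\Phi_\tau(F)=t\rk F+\deg F.$$
We call $F$ \emph{$\tau$-extremal} if it is saturated and maximizes $\Phi_\tau$ among the subsheaves of $M_k$. If $\mu_1>\mu_2>\cdots$ are the Harder--Narasimhan slopes of $M_k$, then the $i$-th term of the filtration is extremal whenever $\mu_i\geq-t\geq\mu_{i+1}$. Every saturated subsheaf of slope $\mu_1$ is extremal when $-t=\mu_1$.

Let $F\neq0$ be $\tau$-extremal. Let $V\subset H^0(L_k)$ be the smallest subspace with $F\subset V\otimes\sO_X$, let $D_F$ be the fixed divisor of $V$, and set
$$\sQ=(V\otimes\sO_X)/F,\qquad r=\rk\sQ,\qquad P_F=L_k-D_F.$$
The sheaf $\sQ$ is torsion-free and globally generated. Evaluation induces a map $\sQ\to P_F$ that is surjective in codimension one. In particular $r\geq1$, and $V$ injects into $H^0(\sQ)$.

If a subspace $V'\subset V$ generates the subsheaf $\sQ'\subset\sQ$, then comparing $F$ with $F\cap(V'\otimes\sO_X)$ gives
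\begin{equation}\label{eq:compare}
\deg\sQ-\deg\sQ'\leq t\big(\dim V/V'-(r-\rk\sQ')\big).
\end{equation}

\begin{lem}\label{lem:extremal}
Fix $T>0$. There are $c,C>0$ such that the following hold for all large $k$, all $\tau\leq T$ and all non-zero $\tau$-extremal $F\subset M_k$.
\begin{enumerate}
\item We have $\mu_{\min}(\sQ)\geq ck$, $\deg\sQ\leq Ck$, $r\leq C$ and $\tau\geq c$.
\item If $V'\subset V$ generates a subsheaf of rank less than $r$, then $t\dim V/V'\geq ck$.
\item For every effective divisor $E$,
$$t\big(h^0(P_F)-h^0(P_F-E)\big)\geq\min\{\deg E,ck\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\Phi_\tau(F)\geq0$, we have $\deg\sQ\leq t\,h^0(L_k)\leq C\tau k$. So it is enough to bound $\mu_{\min}(\sQ)$ from below.

Let $\sE=\sQ/\sQ_1$ be the last Harder--Narasimhan quotient of $\sQ$, and let $d\geq0$ be its degree. Take $V'=\ker(V\to H^0(\sE))$. Then $\sQ'\subset\sQ_1$. All Harder--Narasimhan slopes of $\sQ_1$ are positive, so $\deg\sQ'\leq\deg\sQ_1$. By \eqref{eq:compare} and Lemma \ref{lem:sections}(2),
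$$d\leq t(\dim V/V'-\rk\sE)\leq Ctd\,\big(1+\mu(\sE)+\sqrt d\big)^{n-1}.$$
If $d=0$, then $\dim V/V'=\rk\sE$, so $(V/V')\otimes\sO_X\to\sE$ is an isomorphism. Then $F\subset V'\otimes\sO_X$, contrary to the choice of $V$. Hence $d>0$, and $1+\mu(\sE)+\sqrt d$ is bounded below by a positive multiple of $k$. As $d\leq\deg\sQ\leq Ck$, we get $\mu(\sE)\geq ck$ for large $k$.

(2) The quotient of $\sQ$ by the saturation of $\sQ'$ has degree at least $ck$. Now apply \eqref{eq:compare}.

(3) Take $V'=V\cap H^0(P_F-E)$, so that $\dim V/V'\leq h^0(P_F)-h^0(P_F-E)$. If $\rk\sQ'<r$, use (2). Otherwise, note that $\sQ'$ lies in the kernel of $\sQ\to P_F|_E$, and that this map is surjective at the generic points of $E$. Hence $\deg\sQ'\leq\deg\sQ-\deg E$, and we apply \eqref{eq:compare} again.
\end{proof}

Consider now non-zero $\tau_k$-extremal subsheaves $F_k\subset M_k$, for $k$ in an infinite set, with $\tau_k$ bounded. Denote the associated data by $V_k,\sQ_k,P_k$. By Lemma \ref{lem:extremal}, after passing to a subsequence, the rank $r$ of $\sQ_k$ is constant and
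\begin{equation}\label{eq:limits}
\tau_k\to\tau>0,\qquad\frac{n!\dim V_k}{k^n}\to v,\qquad\frac{c_1(\sQ_k)}k\to\xi,\qquad\frac{c_1(P_k)}k\to P.
\end{equation}
Here $0\leq P\leq L$, and $\xi$ is pseudoeffective with $\deg\xi>0$. Also $\Phi_{\tau_k}(F_k)/k\to\tau v-\deg\xi$.

\begin{prop}\label{prop:leading}
In the situation \eqref{eq:limits} we have $\tau v-\deg\xi=\Psi(\tau)$. Moreover, \eqref{eq:legendre} holds for all $\tau>0$.
\end{prop}

\begin{proof}
Let $N$ be a big class with $\deg N<c$, and choose effective divisors $E_k$ with $E_k/k\to N$. Lemma \ref{lem:extremal}(3) and Lemma \ref{lem:h0} give
$$\tau\big(\vol(P)-\vol(P-N)\big)\geq\deg N.$$
Thus $P$ is big. Replacing $N$ by $uN$ and differentiating at $u=0$, we get the subsolution inequality for big $N$, and by continuity for all pseudoeffective $N$. Proposition \ref{prop:big} now yields $\tau v-\deg\xi\leq\Psi(\tau)$.

For the lower bound, let $\tau_k\to\tau>0$ be any sequence, let $P'\leq L$ be big, and let $0<\vep<1$. The class $L-(1-\vep)P'$ is big, so it is a limit of classes $E_k/k$ with $E_k$ effective. By Lemma \ref{lem:h0},
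$$\liminf_k\frac1k\Phi_{\tau_k}(M_{L_k-E_k})\geq f_\tau\big((1-\vep)P'\big).$$
Since also $\Phi_{\tau_k}(0)=0$, we get $\liminf\frac1k\max\Phi_{\tau_k}\geq\Psi(\tau)$. This proves the first assertion and the lower bound in \eqref{eq:legendre}. The upper bound in \eqref{eq:legendre} follows by applying the first assertion to any subsequence along which the maximum is positive.
\end{proof}

The next proposition turns this asymptotic information into an exact statement.

\begin{prop}\label{prop:rankone}
In the situation \eqref{eq:limits} we have $r=1$ and $F_k=M_{P_k}$. The class $P$ is a non-zero maximizer of $f_\tau$.
\end{prop}

\begin{proof}
\emph{Step 1: $\vol(\xi)\leq v$.} For $\gamma\in N_1(X)_\RR$ put
$$\Psi(\tau,\gamma)=\max_{0\leq P'\leq L}\big(\tau\vol(P')-\gamma\cdot P'\big).$$
Formula \eqref{eq:legendre} holds for every polarization, and by scaling for every ample $\QQ$-divisor $H'$. Using the $F_k$ as competitors in it, we obtain
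\begin{equation}\label{eq:gamma}
\tau v-\gamma\cdot\xi\leq\Psi(\tau,\gamma)
\end{equation}
for $\gamma=H'^{\,n-1}$. By continuity, \eqref{eq:gamma} holds for real ample classes $H'$ as well. By the Hodge index theorem, the map $H'\mapsto H'^{\,n-1}$ from $N^1(X)_\RR$ to $N_1(X)_\RR$ is a local diffeomorphism at $H$. So \eqref{eq:gamma} holds for all $\gamma$ near $H^{n-1}$.

Let $\eta$ be a curve class that is non-negative on the pseudoeffective cone, and take $\gamma=H^{n-1}-u\eta$ with $u>0$ small. By Proposition \ref{prop:leading},
$$\Psi(\tau)+u\,\eta\cdot\xi=\tau v-\gamma\cdot\xi\leq\Psi(\tau,\gamma)\leq\Psi(\tau)+u\,\eta\cdot L.$$
As $\eta$ is arbitrary, $\xi\leq L$. Therefore $f_\tau(\xi)\leq\Psi(\tau)=\tau v-\deg\xi$, which says that $\vol(\xi)\leq v$.

\smallskip
\emph{Step 2: if $r\geq2$, then $v<\vol(\xi)$.} Note that $v\geq\deg\xi/\tau>0$. Choose $\vep>0$ with
$$r\big(\vol(\xi)-\vol(\xi-\vep H)\big)<v.$$
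Take $r$ generically independent sections of $\sQ_k$. Wedging with $r-1$ of them at a time defines a generic isomorphism $\iota:\sQ_k\to(\det\sQ_k)^{\oplus r}$. Let $S_k$ be a general member of $|\lfloor\vep k\rfloor H|$, so that $\iota$ is an isomorphism at the generic point of $S_k$. For large $k$, Lemma \ref{lem:h0} gives
$$\dim V_k>r\big(h^0(\det\sQ_k)-h^0(\det\sQ_k-S_k)\big).$$
So there is a non-zero $s\in V_k$ such that $\iota(s)$, and hence $s$, vanishes at the generic point of $S_k$.

Let $\sA_k\subset\sQ_k$ be the saturation of $\sO_Xs$, and let $\sB_k=\sQ_k/\sA_k$. Then $\sB_k$ is torsion-free and globally generated, of rank $r-1\geq1$. Both $\det\sA_k-S_k$ and $\det\sB_k$ are effective. After passing to a subsequence, $c_1(\sA_k)/k\to\alpha$ and $c_1(\sB_k)/k\to\beta$, where $\alpha+\beta=\xi$ and $\alpha\geq\vep H$.

Put $V_k'=V_k\cap H^0(\sA_k)$. By Lemma \ref{lem:sections}(1),
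$$\dim V'_k\leq h^0(\det\sA_k),\qquad\dim V_k/V_k'\leq h^0(\det\sB_k)+r.$$
By Lemma \ref{lem:extremal}(2), $\dim V_k/V'_k$ is at least a positive multiple of $k^n$, so $\beta$ is big. Since $\alpha$ is also big and $n\geq2$, property (V1) gives
$$v\leq\vol(\alpha)+\vol(\beta)<\big(\vol(\alpha)^{1/n}+\vol(\beta)^{1/n}\big)^n\leq\vol(\xi).$$

\smallskip
\emph{Step 3: conclusion.} By the first two steps, $r=1$. So $\sQ_k\to P_k$ is injective and is an isomorphism in codimension one. Thus $F_k\subset M_{P_k}$, and both sheaves have degree $-\deg P_k$. By extremality they have the same rank, and as $F_k$ is saturated they are equal. It follows that $\xi=P$ and $v=\vol(P)$. Hence $P\neq0$ and $f_\tau(P)=\Psi(\tau)$.
\end{proof}

Applying the proposition to a hypothetical sequence of exceptions, we obtain the following.

\begin{cor}\label{cor:exact}
For every $T>0$ there is $k_0$ with the following property. If $k\geq k_0$ and $\tau\leq T$, then every non-zero $\tau$-extremal subsheaf of $M_k$ is $M_{L_k-D}$ for an effective divisor $D$ such that $|L_k-D|$ has no fixed component.
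\end{cor}

\subsection{Proofs of Theorems \ref{thm:HN} and \ref{thm:polygon}}

We first record an expansion. Let $E_k\neq0$ be effective divisors of degree $d_k=o(k)$. Then $(L_k-E_k)/k\to L$. By Kodaira vanishing and Castelnuovo--Mumford regularity, $L_k-E_k$ is globally generated and has no higher cohomology for large $k$. The class of $E_k$ has norm $O(d_k)$, so Riemann--Roch gives
\begin{equation}\label{eq:RR}
\begin{split}
h^0(L_k)-h^0(L_k-E_k)={}&\frac{k^{n-1}}{(n-1)!}L^{n-1}\cdot E_k-\frac{k^{n-2}}{2(n-2)!}L^{n-2}\cdot E_k^2\\
&+k^{n-2}\big(O(d_k)+o(d_k^2)\big).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:HN}]
Choose $\vep>0$ with $L-\vep H$ ample, and put $T=2\vep^{1-n}$. Then $TL^{n-1}\cdot N\geq2\deg N$ for all pseudoeffective $N$. It suffices to show that $M_k$ itself is $T$-extremal for large $k$. Indeed, all its Harder--Narasimhan slopes then lie in $[-n!\,Tk^{1-n},0]$. So each term of the filtration is $\tau$-extremal for some $\tau\in(0,T]$, and Corollary \ref{cor:exact} applies. The divisors decrease because they are the fixed divisors of an increasing chain of subspaces of $H^0(L_k)$.

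Let $0\leq N\leq L$, and put $x=L^{n-1}\cdot N/L^n\in[0,1]$. By concavity of $\vol^{1/n}$,
$$\vol(L-N)\leq L^n(1-x)^n\leq L^n-L^{n-1}\cdot N.$$
Hence $f_T(L)-f_T(L-N)\geq\deg N$. So $L$ is the only maximizer of $f_T$, and $\Psi(T)>0$.

By \eqref{eq:legendre}, a $T$-extremal subsheaf $F_k$ is non-zero for large $k$. By Corollary \ref{cor:exact} and Proposition \ref{prop:rankone}, $F_k=M_{L_k-E_k}$ with $d_k=\deg E_k=o(k)$. If $E_k\neq0$ for infinitely many $k$, then along these \eqref{eq:RR} gives
$$\Phi_T(M_k)-\Phi_T(F_k)=nTL^{n-1}\cdot E_k-d_k+o(d_k)>0.$$
This contradicts extremality. So $F_k=M_k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Formula \eqref{eq:legendre} was proved in Proposition \ref{prop:leading}. If $\tau>\zeta$, then $\Psi(\tau)>0$, so $\mu_{\max}(M_k)>-n!\,\tau k^{1-n}$ for large $k$.

Conversely, suppose that $\mu_{\max}(M_k)\geq-n!\,\tau k^{1-n}$ for some $\tau>0$ and infinitely many $k$. For these $k$ there are non-zero $\tau$-extremal subsheaves. Proposition \ref{prop:rankone} then gives a non-zero pseudoeffective class $P\leq L$ with $f_\tau(P)\geq0$, and so $\tau\geq\zeta$. This proves that $k^{n-1}\mu_{\max}(M_k)\to-n!\,\zeta$.

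If the triple is numerically semi-stable, then $\zeta=\tau_0$ by Proposition \ref{prop:semistable}(3). If $\sigma\cdot D<0$ for a prime divisor $D$, then $f_{\tau_0}(L-uD)>0$ for small $u>0$ by \eqref{eq:taylor}, and so $\zeta<\tau_0$.
\end{proof}

\section{The numerical criterion}

\subsection{Proof of Theorem \ref{thm:criterion}}

Fix an effective divisor $D\neq0$. For large $k$, the sheaf $M_{L_k-D}$ has rank strictly between $0$ and $\rk M_k$, and $\mu(M_k)-\mu(M_{L_k-D})$ has the sign of $p_D(k)$. Together with \eqref{eq:pD}, this proves part (2).

Now let the triple be numerically semi-stable. The statements about $D_1,\dots,D_s$ are Proposition \ref{prop:semistable}(1). On the span of these divisors, $q$ is the sum of a positive definite quadratic form and a linear form. So $\sD$ is finite, and the necessity in part (3) follows from the previous paragraph. Part (1) is the case $s=0$ of part (3). It remains to prove the sufficiency in part (3).

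For each large $k$ such that $M_k$ is not stable, choose a saturated subsheaf $0\neq F_k\subsetneq M_k$ of slope $\mu_{\max}(M_k)$. We may assume that there are infinitely many such $k$. By Theorem \ref{thm:polygon}, $F_k$ is $\tau_k$-extremal with $\tau_k\to\tau_0$. By Corollary \ref{cor:exact}, $F_k=M_{L_k-E_k}$ for an effective divisor $E_k\neq0$.

By Proposition \ref{prop:rankone}, every limit point of $(L_k-E_k)/k$ is a non-zero maximizer of $f_{\tau_0}$. So it equals $L$ by Proposition \ref{prop:semistable}(3). Hence $d_k=\deg E_k=o(k)$, and $L_k-E_k$ has no higher cohomology for large $k$. Consequently
$$p_{E_k}(k)\leq0,$$
with strict inequality if $M_k$ is not semi-stable. The proof will be complete once we show that $E_k\in\sD$ for large $k$.

Substituting \eqref{eq:RR} into the definition of $p_{E_k}(k)$ and dividing by $k^{n-1}$, we get
\begin{equation}\label{eq:final}
\frac{L^n}{n!}\,k\,(\sigma\cdot E_k)-\frac{\deg L}{2(n-2)!}\,L^{n-2}\cdot E_k^2\leq O(d_k)+o(d_k^2).
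\end{equation}
In particular $0\leq\sigma\cdot E_k\leq Cd_k^2/k=o(d_k)$. So every limit point of $E_k/d_k$ is a pseudoeffective class of degree one on which $\sigma$ vanishes. By Proposition \ref{prop:semistable}(2) and compactness, $-L^{n-2}\cdot E_k^2\geq cd_k^2$ for large $k$. Inequality \eqref{eq:final} now shows that $d_k$ is bounded.

Thus the $E_k$ lie in finitely many numerical classes, and only finitely many polynomials $p_{E_k}$ occur. By \eqref{eq:pD}, for large $k$ the inequality $p_{E_k}(k)\leq0$ forces first $\sigma\cdot E_k=0$ and then $q(E_k)\leq0$. The first condition says that $E_k$ is supported on $D_1\cup\dots\cup D_s$. Hence $E_k\in\sD$. \qed

\subsection{Proof of Corollary \ref{cor:surface}}

(1) The reflection $R$ is an isometry, so $\sigma^2=H^2>0$. By Nakai's criterion, the triple is numerically stable exactly when $R(H)$ is ample. This is also Chen's criterion \cite{Ch} for solvability of the $J$-equation. The triple is numerically unstable exactly when $R(H)$ is not nef. Now apply Theorem \ref{thm:criterion}.

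(2) If the involution $R$ preserves the nef cone, then it preserves the ample cone, and (1) applies to every $H$. If it does not, then since the nef cone is closed there is an ample divisor $H$ with $R(H)$ not nef.

(3) We complete the square and use the Zariski decomposition, as in \cite[\S2.1]{DMS}. For nef $P$,
$$4\tau f_\tau(P)=(2\tau P-H)^2-H^2.$$
Suppose that $2\tau L-H$ is big, with positive part $Z$. Then $P=(Z+H)/(2\tau)$ is ample, $P\leq L$, and $4\tau f_\tau(P)=\vol(2\tau L-H)-H^2$. This gives the lower bound for $\Psi(\tau)$.

Conversely, let $P$ be a non-zero maximizer of $f_\tau$. It is nef, since removing its negative part would keep the volume and lower the degree. By Lemma \ref{lem:sub}, the class $2\tau P-H$ is nef too. Hence $(2\tau P-H)^2\leq\vol(2\tau L-H)$, which gives the upper bound.

Finally, $\zeta=\inf\{\tau\mid\Psi(\tau)>0\}$. The function $\tau\mapsto\vol(2\tau L-H)$ is continuous, and it is strictly increasing where it is positive. So $\zeta$ is the unique solution of $\vol(2\zeta L-H)=H^2$. \qed

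\end{document}
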